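\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\swapnumbers
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{TheoremA}[subsection]{Theorem A}
\newtheorem{TheoremB}[subsection]{Theorem B}
\newtheorem{TheoremC}[subsection]{Theorem C}

\begin{document}

\title{Hochschild cochains of Fermat hypersurface orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

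\begin{abstract}
Huang and Xu identified the Hochschild cohomology ring of the Calabi--Yau
Fermat hypersurface orbifold with the ring of polyvector fields defined by
C\u{a}ld\u{a}raru and Huang. We lift this identification to a
quasi-isomorphism of dg algebras, and of $E_2$-algebras in dimension at least
three. We then show that neither the lift nor the ring isomorphism extends to
all abelian groups. The Hochschild dg algebra of a smooth Calabi--Yau
hypersurface is formal exactly when the dimension is at most four, and beyond
that it has no commutative model. The conjecture of C\u{a}ld\u{a}raru and Huang
fails for an action of $\Z/3\Z$ on the Calabi--Yau Fermat hypersurface of
degree nine.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
We work over $\C$. For a smooth variety $X$, the theorem of
Kontsevich~\cite{K} and Calaque--Van den Bergh~\cite{CV} identifies the
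Hochschild cohomology ring $\HH^*(X)$ with
\[
\HT^*(X)=\bigoplus_{p+q=*}H^p(X,\wedge^qT_X),
\]
equipped with the wedge product.

Suppose a finite group $G$ acts on $X$. Write $c_g$ for the codimension of the
fixed locus $X^g$ and $\omega_g$ for the determinant of its normal bundle. By
Arinkin--C\u{a}ld\u{a}raru--Hablicsek~\cite{ACH}, the graded vector space
$\HH^*([X/G])$ is isomorphic to
\[
\HT^*([X/G])=\Bigl(\bigoplus_{g\in G}\bigoplus_{p+q=*}
H^{p-c_g}(X^g,\wedge^qT_{X^g}\otimes\omega_g)\Bigr)^G.
\]
For abelian $G$, C\u{a}ld\u{a}raru and Huang constructed a product on this
space. Their Conjecture~A predicts that the resulting ring is
$\HH^*([X/G])$~\cite{CH}.

Huang and Xu~\cite[Theorem D]{HX} confirmed the prediction for the Fermat
hypersurface of degree $d$ in $\PP^{d-1}$ and the full diagonal Calabi--Yau
group $G=(\Z/d\Z)^{d-2}$. They use a sign modification of the product, denoted
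by $\circ$. We ask whether their theorem holds before passing to cohomology,
and whether it holds for other abelian groups.

\subsection{The cochain level}
The ring $\HH^*([X/G])$ is the cohomology of the Hochschild cochain complex
$C^*([X/G])$ of the dg category of perfect complexes. This complex is a dg
algebra under the cup product. The brace operations make it an
$E_2$-algebra~\cite{MS}. Our first result determines all of this structure for
the orbifold of Huang and Xu, and for every smooth member of the Dwork pencil
through it.

\begin{TheoremA}
Let $d\geq3$ and $\psi^d\neq1$. Let $X_\psi\subset\PP^{d-1}$ be the
hypersurface
\[
x_1^d+\cdots+x_d^d-d\psi\,x_1\cdots x_d=0,
\]
with the diagonal Calabi--Yau action of $G=(\Z/d\Z)^{d-2}$. Then
$C^*([X_\psi/G])$ is quasi-isomorphic to the graded commutative algebra
$\HH^*([X_\psi/G])$ as a dg algebra, and as an $E_2$-algebra if $d\geq5$. In
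particular, in the same sense,
\[
C^*([X_0/G])\simeq(\HT^*([X_0/G]),\circ),
\]
where the right side has zero differential and zero braces.
\end{TheoremA}

This is a statement about global cochains. Negron and Schedler~\cite{NS} proved
that the corresponding \emph{sheaf} of dg algebras on a projective Calabi--Yau
quotient is not formal when the action is not free.

\subsection{Smaller groups}
The natural hope after Theorem~A is that the Hochschild dg algebra of every
Calabi--Yau hypersurface orbifold is formal. This is false. For the trivial
group we find the exact range in which formality holds.

\begin{TheoremB}
Let $X\subset\PP^{d-1}$ be a smooth hypersurface of degree $d\geq3$.
\begin{enumerate}
\item The dg algebra $C^*(X)$ is formal if and only if $\dim X\leq4$. If
$\dim X\geq5$, it has a minimal model with $m_3=m_4=m_5=0$ and $[m_6]\neq0$,
and it is not quasi-isomorphic to any commutative dg algebra.
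\item Suppose $X$ is the Fermat hypersurface. Let $G$ be induced by a group of
diagonal symmetries of determinant one that act trivially on seven chosen
coordinates. Then $C^*([X/G])$ is not formal.
\end{enumerate}
\end{TheoremB}

Thus for $\dim X\geq5$ the ring isomorphism of~\cite{K,CV} does not come from a
quasi-isomorphism between the dg algebras $R\Gamma(X,\wedge^*T_X)$ and
$C^*(X)$. This is consistent with Tamarkin's formality theorem~\cite{T},
because the dg algebra underlying a homotopy Gerstenhaber algebra depends on
the bracket as well as on the product.

\subsection{Non-diagonal groups}
Once permutations of the coordinates are allowed, even the ring isomorphism
breaks down.

\begin{TheoremC}
Let $X\subset\PP^8$ be the Fermat hypersurface of degree nine, and let
$G=\Z/3\Z$ act by the permutation $(123)(456)$ of the coordinates. Then
$\HH^*([X/G])$ and $\HT^*([X/G])$ are not isomorphic as graded algebras. This
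holds for both the simplified and the unsimplified product of~\cite{CH}, with
or without the sign modification. Hence Conjecture~A of~\cite{CH} is false.
\end{TheoremC}

This orbifold is Calabi--Yau. Its Bass--Quillen classes vanish, since in each
chain of fixed loci that defines one of them, one of the two inclusions is an
equality. So it satisfies the associativity hypothesis of~\cite{CH}.

\subsection{Earlier work}
The proof of Theorem~A applies the obstruction theory of Tamarkin~\cite{T} and
Hinich~\cite{Hin} to a bigraded model in the sense of
Halperin--Stasheff~\cite{HS}. It uses Iwanari's unobstructedness
theorem~\cite{I}. Theorem~D of~\cite{HX} enters only in the last assertion, to
identify the cohomology ring with $(\HT^*,\circ)$.

The closest precedent for Theorem~B that we know is due to Alm~\cite{A}, who
showed that the Duflo--Kontsevich isomorphism has no \emph{universal}
$A_\infty$-lift. Our proof computes an obstruction from the third derivatives
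of the equation of $X$. The idea that Taylor coefficients of a potential appear
as higher products is taken from Dyckerhoff~\cite{D}.

Theorem~C rests on one nonzero product of twisted classes. Products of this
kind for Fermat polynomials were computed by Basalaev and Ionov~\cite{BI},
using Shklyarov's formula~\cite{Sh}. We include a short proof of the case we
need. The additional step is to exclude every isomorphism of graded algebras,
including those that mix the sectors.

We do not decide formality for the diagonal groups lying between those of
Theorems~A and~B.

\subsection{Plan of the paper}
Section~2 recalls the matrix factorization model and computes the ring in
Theorem~A. Section~3 proves Theorem~A. Section~4 finds the first higher product
on a Jacobi ring, and Section~5 deduces Theorem~B. Section~6 proves Theorem~C.

\subsection{Conventions}
An \emph{isotopy} is an $\infty$-morphism whose linear part is the identity.
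Minimal $A_\infty$-models are taken strictly unital. Unital $E_2$-algebras that
are equivalent as non-unital algebras are equivalent as unital
ones~\cite[\S5.4.4]{Lu}, so we use non-unital operads.

\section{The matrix factorization model}

\subsection{}
Let $V=\C^d$ and $S=\C[x_1,\dots,x_d]$. Let $W\in S$ be a form of degree $d$
defining a smooth hypersurface $X$ of dimension $n=d-2$, and put $R=\Jac(W)$.
We call polynomial degree \emph{weight}. The ring $R$ is a Frobenius algebra
whose socle is spanned by the Hessian and has weight $nd$.

Let $\Gamma\subset\mathrm{SL}(V)$ be a finite abelian group that preserves $W$
and contains the scalars $\mu_d$. Put $G=\Gamma/\mu_d$. Let $K_1$ be the Koszul
matrix factorization of $W(x)-W(x')$ attached to the diagonal, and put
$K_\gamma=(1\times\gamma)_*K_1$.

Orlov's theorem~\cite{O}, in its equivariant form~\cite{BFK,Hir}, identifies
the derived category of $[X/G]$ with the category of
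$\C^*\Gamma$-equivariant matrix factorizations of $W$. The description of
functors by kernels in~\cite[Theorems 1.1, 1.2 and \S5]{BFK} then gives a
quasi-isomorphism of dg algebras
\begin{equation}\label{model}
C^*([X/G])\simeq
\Bigl(\bigoplus_{\gamma\in\Gamma}\Hom(K_1,K_\gamma)\Bigr)^\Gamma .
\end{equation}
On the right one multiplies by translating one morphism and composing it with
the other, so the algebra is graded by $\Gamma$. We call its summands
\emph{sectors}. Before taking invariants, their cohomology is
\begin{equation}\label{sector}
H^*\Hom(K_1,K_\gamma)=\Jac(W|_{V^\gamma})\,\epsilon_\gamma .
\end{equation}
Here each $x_i$ is even of degree $2/d$. If $V^\gamma$ has codimension $c$,
then $\epsilon_\gamma$ has parity $c$ and degree $c(1-2/d)$, and $\Gamma$ acts
on it through $\det(V/V^\gamma)$. On invariant elements the degree is an
integer of the correct parity.

\begin{Lemma}\label{ring}
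For the orbifold in Theorem~A,
\[
\HH^*([X_\psi/G])=\C[\alpha]/(\alpha^{n+1})\oplus P,
\]
where $\alpha$ has degree $2$ and $P\neq0$ lies in degree $n$. We have
$\alpha P=0$ and $ee'=\langle e,e'\rangle\alpha^n$ for a nondegenerate pairing
on $P$.
\end{Lemma}

\begin{proof}
Here $\Gamma=\mu_d^d\cap\mathrm{SL}(V)$. The ring $S^\Gamma$ is generated by
the $x_i^d$ and by $\alpha=x_1\cdots x_d$. In $R$ we have $x_i^d=\psi\alpha$,
and the socle is invariant. Therefore $R^\Gamma=\C[\alpha]/(\alpha^{n+1})$.

For $\gamma\neq1$ the polynomial $W|_{V^\gamma}$ is of Fermat type. A basis of
\eqref{sector} consists of the elements $\prod x_i^{a_i}\epsilon_\gamma$, with
$i$ running over the fixed coordinates and $0\leq a_i\leq d-2$. The character
of such an element has exponent $a_i$ at the fixed coordinates and $-1$ at the
others. It is trivial on $\Gamma$ exactly when all exponents agree modulo $d$,
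that is, when $V^\gamma=0$. Let $P$ be spanned by these $\epsilon_\gamma$.
They have degree $n$, and nontrivial scalars $\gamma$ give examples.

The $\Gamma$-grading shows that $\alpha P=0$. The pairing is nondegenerate
because the Hochschild cohomology of a proper Calabi--Yau orbifold is a graded
Frobenius algebra~\cite[Lemma 8.3]{NS}.
\end{proof}

\section{Proof of Theorem A}

We show that the ring of Lemma~\ref{ring} supports no higher operations once
the Lie part vanishes.

\subsection{The obstruction complex}\label{obstruction}
We recall the framework from~\cite{T,Hin,MS}. There is a quasi-isomorphism from
the operad of homotopy Gerstenhaber algebras to the braces operad, compatible
with the Lie brackets. So the two operads have equivalent homotopy categories
of algebras. A commutative algebra with zero braces corresponds to the same
algebra with zero bracket and no higher operations.

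A minimal homotopy Gerstenhaber structure on a graded space $H$ consists of
operations with $r\geq2$ inputs grouped into $j$ blocks, of degree $3-r-j$.
Those with $j=r$ form the underlying minimal $L_\infty$-structure. Suppose that
these vanish, and that all operations of arity $3,\dots,r-1$ vanish. Then the
operations of arity $r$ form a cocycle for the differential $\delta$ defined by
the product. If this cocycle is a coboundary, an isotopy whose first nonlinear
term has arity $r-1$ removes it.

Since the bracket is zero, $\delta$ preserves $j$. Up to shift, the part with
$j$ blocks is
\[
\Hom_H\bigl(\Sym_H^j(L[2]),H\bigr),
\]
where $L$ is the Harrison chain complex of $H$ with coefficients in $H$.
Operations of arity $r$ lie in resolution degree $r-j$.

In characteristic zero $L$ is a model of the cotangent complex. We may
therefore replace it by $H\otimes U$, where $(\Sym U,\partial)\to H$ is the
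minimal bigraded model and $U=\bigoplus_{i\geq0}U_i$ is its grading by
resolution degree~\cite{HS}. A cochain is then a graded symmetric function of
$j$ elements of $U$, extended to $\Sym U$ as a derivation in each argument. The
differential is
\[
\delta\varphi(u_1,\dots,u_j)
=\sum_i\pm\varphi(u_1,\dots,\partial u_i,\dots,u_j).
\]
The obstruction cocycles $\pi$ have the degree given by
\begin{equation}\label{degree}
\pi(u_1,\dots,u_j)\in H^{\,3+\sum_i(|u_i|-2)}.
\end{equation}

\begin{Proposition}\label{rigid}
Let $n\geq3$, and let $H=\C[\alpha]/(\alpha^{n+1})\oplus P$ be an algebra of
the form in Lemma~\ref{ring}. Let $E$ be a homotopy Gerstenhaber algebra with
cohomology ring $H$, whose underlying $L_\infty$-algebra is quasi-isomorphic to
an abelian one. Then $E$ is quasi-isomorphic to $H$ with zero bracket.
\end{Proposition}

\begin{proof}
Transfer the structure to $H$. A minimal $L_\infty$-structure isomorphic to the
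zero structure is zero. So the operations with $j=r$ vanish, and they still
vanish after any isotopy. By~(\ref{obstruction}) it suffices to show that every
cochain of degree~\eqref{degree}, with $r\geq3$ and $r-j>0$, is a coboundary.
The successive isotopies then converge arity by arity.

\emph{The generators.} We have $U_0=\C\alpha\oplus P$. The space $U_1$ has
generators $f(e)$ and $g(e,e')$, the latter graded symmetric in $e,e'\in P$,
with
\[
\partial f(e)=\alpha e,\qquad
\partial g(e,e')=ee'-\langle e,e'\rangle\alpha^n .
\]
In degrees at most $2n$, the algebra $\Sym(U_0\oplus U_1)$ is spanned by the
elements $\alpha^a$, $\alpha^ae$, $\alpha^af(e)$, $g(e,e')$ and $ee'$. The
differential is injective on the span of the $\alpha^af(e)$ and $g(e,e')$. It
follows that the cohomology is already $H$ in these degrees. All remaining
generators therefore have degree at least $2n$. The values of $|u|-2$ are
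\[
\begin{array}{c|ccccc}
u&\alpha&e&f(e)&g(e,e')&\text{others}\\ \hline
|u|-2&0&n-2&n-1&2n-3&\geq2n-2.
\end{array}
\]

\emph{The possible obstructions.} A value~\eqref{degree} vanishes unless
$\sum(|u_i|-2)\leq2n-3$. As $n\geq3$, only three kinds of values remain in
positive resolution degree:
\[
\pi(\alpha,\dots,\alpha,f(e))\in H^{n+2},\qquad
\pi(\alpha,\dots,\alpha,g(e,e'))\in H^{2n},\qquad
\pi(\alpha,\dots,\alpha,e,f(e'))\in H^{2n}.
\]
All three have $r-j=1$, so $j\geq2$.

\emph{They are coboundaries.} Choose a linear map $\varphi_1:P\to H^n$ and a
graded symmetric map $\varphi_2:P\otimes P\to H^{2n-2}$. Define a cochain of
resolution degree zero by
\[
\varphi(\alpha,\dots,\alpha,e)=\varphi_1(e),\qquad
\varphi(\alpha,\dots,\alpha,e,e')=\varphi_2(e,e'),
\]
and by zero on all other monomials. Up to an overall sign in each case, the
three values of $\delta\varphi$ are
\[
\alpha\varphi_1(e),\qquad
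\varphi_1(e)e'+e\varphi_1(e'),\qquad
\varphi_1(e)e'+\alpha\varphi_2(e,e').
\]
Since $H^{n+2}=\alpha H^n$, we can subtract a coboundary from $\pi$ to make its
first value zero.

Now let $\varphi_1$ take values in $P$, so that the first value stays zero. By
nondegeneracy, $b(e,e')=\varphi_1(e)e'$ is an arbitrary bilinear form on $P$.
The second value is twice the graded symmetric part of $b$, and we choose that
part to match $\pi$. The form $\alpha\varphi_2$ is an arbitrary graded
symmetric form. Together with the graded antisymmetric part of $b$, it matches
the third value.
\end{proof}

\subsection{}\label{elliptic}
The dg algebra $C^*(X)$ of an elliptic curve is formal. Indeed, an automorphism
of $X\times X$ carries the diagonal to $X\times\{0\}$, so
\[
C^*(X)\simeq R\Gamma(X,\cO_X)\otimes\RHom(\cO_0,\cO_0).
\]
Each factor has cohomology $\C\oplus\C[-1]$, and is formal by degrees.

\begin{proof}[Proof of Theorem A]
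Let $d\geq5$. The category of perfect complexes on $[X_\psi/G]$ is Morita
equivalent to a smooth proper Calabi--Yau dg algebra, and Hochschild cochains
with their braces are Morita invariant~\cite{Ke}. The Hochschild dg Lie algebra
of such a dg algebra is quasi-isomorphic to an abelian
one~\cite[Theorem 1.3]{I}. Lemma~\ref{ring} and Proposition~\ref{rigid} give
the equivalence of $E_2$-algebras, and hence of dg algebras.

If $d=4$, the cohomology lies in degrees $0,2,4$. An operation $m_k$ with
$k\geq3$ on elements of positive degree has output degree at least $k+2>4$, so
it vanishes. If $d=3$, the action is free and~(\ref{elliptic}) applies to the
quotient curve. The last assertion follows from~\cite[Theorem D]{HX}.
\end{proof}

\section{The higher products on the Jacobi ring}

In this section $W$ is a form of degree $d\geq3$ with an isolated singularity,
in any number $N$ of variables. We keep the notation $V,S,R$ and study the dg
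algebra $\End(K_1)$, whose cohomology is $R$.

\subsection{A free model}
Write the two points of $V\times V$ as $x+u$ and $x-u$. The potential becomes
\[
F(x,u)=W(x+u)-W(x-u)=\sum_{|I|\text{ odd}}F_I(x)u^I,\qquad
F_I=\frac{2}{I!}\frac{\partial^{|I|}W}{\partial x^I}.
\]
Let $\Omega$ be the free associative algebra over the central subring $S$ on
odd generators $\xi_I$, one for each multi-index $I\neq0$. Put
$\xi(v)=\sum_Iv^I\xi_I$, with commuting variables $v_i$. Define an $S$-linear
differential by
\begin{equation}\label{cobar}
\partial\xi(v)=-\xi(v)^2-F(x,v).
\end{equation}

To compare $\Omega$ with $\End(K_1)$, write
\[
F(x,u)-F(x,v)=\sum_i(u_i-v_i)\Phi_i,\qquad
\Phi_i=\int_0^1\frac{\partial F}{\partial u_i}(x,v+t(u-v))\,dt .
\]
On $\C[x,u]\otimes\wedge(\theta_1,\dots,\theta_N)$ consider
\[
D(v)=\sum_i\Bigl((u_i-v_i)\frac{\partial}{\partial\theta_i}
+\Phi_i\theta_i\Bigr).
\]
Then $D(v)^2=F(x,u)-F(x,v)$, and $D(0)$ is the differential of $K_1$. Hence
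$D(v)-D(0)$ satisfies~\eqref{cobar}. This gives a map of dg algebras
\begin{equation}\label{compare}
\Omega\longrightarrow\End(K_1),\qquad\xi(v)\longmapsto D(v)-D(0),
\end{equation}
equivariant for all linear symmetries of $W$.

\subsection{}
Give $\xi_I$ weight $|I|(d-1)$ and \emph{height} $2|I|-1$, and give $S$ height
zero. The degree of Section~2 is $\frac2d\,\mathrm{weight}-\mathrm{height}$.
Since $F$ is odd in $u$, we can write
$\partial=\partial_0+\partial_1+\cdots$, where $\partial_j$ lowers the weight
by $2jd$ and the height by $4j+1$. The derivation $\partial_0$ consists of the
quadratic term and the terms $F_I$ with $|I|=1$. For $j\geq1$, the derivation
$\partial_j$ consists of the terms $F_I$ with $|I|=2j+1$.

Put $\Omega_0=(\Omega,\partial_0)$, homologically graded by height. Killing the
$\xi_I$ with $|I|\geq2$ maps $\Omega_0$ to the Koszul complex of the partial
derivatives of $2W$. This map is a quasi-isomorphism. To see this, filter by
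$\sum|I|$. The associated graded map is $S$ tensored with the cobar resolution
of an exterior algebra. Consequently the projection $p:\Omega_0\to R$ is a
quasi-isomorphism.

Below, $\HH^i(R,R)_w$ denotes the classes that raise weight by $w$.

\begin{Proposition}\label{msix}
The map~\eqref{compare} is a quasi-isomorphism. The dg algebra $\Omega$ has a
minimal model on $R$, equivariant for any given finite group of symmetries, in
which $m_k=0$ unless $k\equiv2\pmod4$. The class
\[
\eta=[m_6]\in\HH^6(R,R)_{-2d}\cong\HH^6(\Omega_0,R)_{-2d}
\]
is represented, up to sign, by the derivation $p\partial_1:\Omega_0\to R$.
Moreover
\[
\eta\neq0\qquad\text{and}\qquad\HH^5(R,R)_{-2d}=0 .
\]
\end{Proposition}

\begin{proof}
\emph{The minimal model.} Choose an equivariant, weight-preserving contraction
of $\Omega_0$ onto $R$ with projection $p$. Perturb it by
$\partial-\partial_0$. The perturbation series are locally finite, because the
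perturbation lowers weight. Homotopy transfer gives operations $m_k$ on $R$ and
an $A_\infty$-quasi-isomorphism $f:R\to\Omega$.

The component of $m_k$ that lowers weight by $2jd$ raises height by $k-2-4j$.
Since $R$ has height zero, it vanishes unless $k=4j+2$. In particular $m_1=0$,
so $H^*(\Omega)$ is the quotient $R$ of $S$. The same holds for $\End(K_1)$ by
\eqref{sector}; see also~\cite{D}. As~\eqref{compare} is $S$-linear, it is a
quasi-isomorphism.

\emph{The class of $m_6$.} Let $f_k^j$ be the component of $f_k$ that lowers
weight by $2jd$. It takes values in height $k-1-4j$. The maps $f_k^0$ form an
$A_\infty$-quasi-isomorphism $f^0$ from the ordinary algebra $R$ to $\Omega_0$.
Take the component with $j=1$ of the $A_\infty$-morphism equation in arity six,
and apply $p$. Because $p$ kills positive height, we obtain
\[
m_6=\pm\,p\partial_1f_6^0\pm\delta(pf_5^1),
\]
where $\delta$ is the Hochschild differential. The derivation $p\partial_1$ is
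closed, since $\partial_1\partial_0=-\partial_0\partial_1$. Its pullback along
$f^0$ is $p\partial_1f_6^0$. This identifies $\eta$.

\emph{Nonvanishing.} Put $B=\Omega_0\otimes_S\Omega_0^{\mathrm{op}}$. For an
$R$-module $M$, the standard two-term bimodule resolution of a free $S$-algebra
computes $\Ext_B^*(\Omega_0,M)$. The resulting complex has one copy of $M$ in
degree $2|I|$ for every multi-index $I$, so its differential is zero. Thus the
odd Ext groups vanish, and
\[
\Ext_B^{2b}(\Omega_0,M)=M\otimes\Sym^bV,
\]
where $\Sym^bV$ has weight $-b(d-1)$. The derivation $p\partial_1$ is
$S$-linear. Its class in $\Ext_B^6(\Omega_0,R)$ is given by the $-F_I$ with
$|I|=3$. This class is nonzero, because $R_{d-3}=S_{d-3}$.

Now $B=(\Omega_0\otimes\Omega_0^{\mathrm{op}})\otimes^L_{S\otimes S}S$, and
$\Ext^q_{S\otimes S}(S,R)=R\otimes\wedge^qV$ with $\wedge^qV$ of weight $-q$.
The change of rings spectral sequence therefore reads
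\[
E_2^{2b,q}=R\otimes\Sym^bV\otimes\wedge^qV\ \Longrightarrow\ \HH^{2b+q}(R,R).
\]
Its edge map sends the class just computed to $\pm\eta$. In weight $-2d$, the
coefficients of $E_2^{2b,q}$ lie in $R_{b(d-1)+q-2d}$. For $2b+q=5$ this
subscript is $-1$, $2-d$ or $5-2d$, and all three are negative. So the spectral
sequence vanishes in total degree five and weight $-2d$. It follows that
$\HH^5(R,R)_{-2d}=0$ and that the edge map is injective in degree six and this
weight.
\end{proof}

\subsection{}\label{duality}
The socle of $R$ has weight $\sigma=N(d-2)$. As $R$ is a commutative Frobenius
algebra, the cap product
\[
\cap:\HH^i(R,R)_{w}\otimes\HH_i(R)_{\sigma-w}\longrightarrow R_\sigma
\]
is a perfect pairing. Hence $\HH_5(R)_{\sigma+2d}=0$, and there is a class
$z\in\HH_6(R)_{\sigma+2d}$ with $\eta\cap z\neq0$.

\section{Proof of Theorem B}

By~\eqref{model}, we must decide whether $\eta$ survives restriction to an
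invariant subring. The following lemma accounts for the dimension bound.

\begin{Lemma}\label{veronese}
Let $R$ be as in Section~4, and let $A=\bigoplus_kR_{kd}$. For $0\leq i<\ell$,
the map
\[
\HH_i(A)_{\ell d}\longrightarrow\HH_i(R)_{\ell d}
\]
is surjective.
\end{Lemma}

\begin{proof}
Let $T\to R$ be the minimal free associative dg resolution over $\C$. Its
generators in homological degree $h$ form a basis of $\Tor^R_{h+1}(\C,\C)$.
Since $R$ is a complete intersection, Tate's resolution shows that they have
weights $a+b(d-1)$ with $a+2b=h+1$. These weights are at most $hd+1$.

Form a quiver with vertex set $\Z/d\Z$. For each vertex $v$ and each generator
of weight $w$, draw an arrow from $v$ to $v+w$. The differential of $T$ lifts
to the path algebra $\widetilde T$. The paths from $0$ to $0$ span
$T'=\bigoplus_kT_{kd}$. This algebra is free on the paths that do not visit $0$
in between. It is therefore a free dg resolution of $A$.

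Write $Z_\natural$ for the part of weight $\ell d$ in $Z/[Z,Z]$. The complex
$\widetilde T_\natural$ is spanned by closed paths, up to rotation with Koszul
signs. Those that visit $0$ span a subcomplex isomorphic to $T'_\natural$.

Consider a closed path that avoids $0$. When lifted to $\Z$, it jumps over
$\ell$ multiples of $d$. An arrow of homological degree $h$ jumps over at most
$h$ of them, by the weight bound. So $\widetilde T_\natural/T'_\natural$ lies
in degrees at least $\ell$, and
$H_i(T'_\natural)\to H_i(\widetilde T_\natural)$ is onto for $i<\ell$.

Forgetting the vertices gives a chain map
$\widetilde T_\natural\to T_\natural$. Summing over all starting vertices gives
a chain map in the opposite direction. The composite on $T_\natural$ is
multiplication by $d$. Hence $H_i(T'_\natural)\to H_i(T_\natural)$ is onto for
$i<\ell$.

The commutator quotient of a free resolution computes reduced cyclic
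homology~\cite{FT}. We have thus proved the assertion for $\HC_i$. In positive
weight there are natural exact sequences~\cite[Theorem 4.1.13]{L}
\begin{equation}\label{connes}
0\longrightarrow\HC_{i-1}\longrightarrow\HH_i\longrightarrow\HC_i
\longrightarrow0,
\end{equation}
and the assertion for $\HH_i$ follows.
\end{proof}

\subsection{The first obstruction}\label{first}
We recall a standard fact. Suppose two isotopic minimal $A_\infty$-structures
both satisfy $m_3=\cdots=m_{k-1}=0$. Then their operations $m_k$ are
cohomologous. Indeed, if the first nonlinear term $f_j$ of the isotopy has
$j<k-1$, it is a Hochschild cocycle. Composing with the exponential of the
coderivation $-f_j$ removes it, and changes only operations of arity greater
than $k$. We may thus assume $j\geq k-1$, and then the two operations $m_k$
differ by $\pm\delta f_{k-1}$.

Choose a $\Gamma$-graded minimal model $H$ of~\eqref{model}. After an isotopy,
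its neutral sector is $R^\Gamma$ with the operations of
Proposition~\ref{msix}. Suppose $H$ is formal. Its first nonzero higher
operation is then the coboundary of a cochain, which we may take to preserve
the $\Gamma$-grading. By induction, a $\Gamma$-graded isotopy removes all
higher operations. This isotopy restricts to the neutral sector. Therefore
\begin{equation}\label{test}
\eta|_{R^\Gamma}\neq0\text{ in }\HH^6(R^\Gamma,R^\Gamma)
\quad\Longrightarrow\quad C^*([X/G])\text{ is not formal}.
\end{equation}

\begin{proof}[Proof of Theorem B\,(1)]
The case $d=3$ is~(\ref{elliptic}), so let $n=d-2\geq2$. Here $\Gamma=\mu_d$
and $H=A\oplus P$. The summand $A=\bigoplus_kR_{kd}$ has $R_{kd}$ in degree
$2k$. The summand $P$ is spanned by the $\epsilon_\gamma$ with $\gamma\neq1$,
which have degree $n$.

Consider $m_k$ with $k\geq3$ on inputs of positive degree. If exactly one input
lies in $P$, the output lies in $P$ and has degree at least $n+k$. If at least
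two do, the output has degree at least $2n+k-2$. In both cases it is zero. So
the only higher operations are those on $A$, and $m_3=m_4=m_5=0$ on $H$.

\emph{Dimension at most three.} For $k\geq6$ the output of $m_k$ has degree at
least $k+2>2n$. Hence $H$ is formal.

\emph{Dimension four.} Now $d=6$ and $\sigma+2d=6d$. The normalized Hochschild
complex of $A$ has no $7$-chains of weight $6d$, so $\HH_7(A)_{6d}=0$. By
\eqref{connes}, Connes' operator maps $\HH_5(A)_{6d}$ onto $\HH_6(A)_{6d}$.
But $\HH_5(R)_{6d}=0$ by~(\ref{duality}). By naturality, the map
$\HH_6(A)_{6d}\to\HH_6(R)_{6d}$ is zero.

Thus $\eta|_A$ pairs trivially with $\HH_6(A)_{6d}$. The algebra $A$ is also
Frobenius, with the same socle as $R$, so $\eta|_A=0$. Write $m_6=\delta\chi$
on $A$ with $\chi$ normalized, and extend $\chi$ by zero to inputs from $P$.
The equality persists on $H$, since an input from $P$ forces output degree at
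least ten. An isotopy removes $m_6$. All later operations vanish by degrees,
so $H$ is formal.

\emph{Dimension at least five.} Now $d\geq7$ and $\sigma+2d=d^2$. The class
$z\in\HH_6(R)_{d^2}$ of~(\ref{duality}) comes from $\HH_6(A)$, by
Lemma~\ref{veronese} with $\ell=d$. Naturality of the cap product gives
$\eta|_A\neq0$. Hence $[m_6]\neq0$ and $H$ is not formal.

Suppose finally that $C^*(X)$ has a commutative model. Then $H$ is isotopic to
a minimal $C_\infty$-structure $m'$. In characteristic zero the Harrison
complex is a direct summand of the Hochschild complex, cut out by the first
Eulerian idempotent~\cite[\S4.5]{L}. Together with~(\ref{first}), this lets us
remove $m'_3,m'_4,m'_5$ in turn by $C_\infty$-isotopies, as in~\cite{Sa}. So
$[m_6]=[m'_6]$ is a Harrison class. Restricting the inputs to $A$ and
projecting the output to $A$, we see that $\eta|_A$ is a Harrison class too.

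On the other hand $R$ is a complete intersection, so its Harrison cohomology
vanishes above degree two. Hence the idempotent kills $\eta$. It commutes with
restriction and projection to $A$, so it kills $\eta|_A$. This contradicts
$\eta|_A\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem B\,(2)]
Let the chosen coordinates be $x_1,\dots,x_7$, so that $d\geq7$. Consider the
subrings
\[
R'=\Jac(x_1^d)\ \subset\ R''=\Jac(x_1^d+\cdots+x_7^d)\ \subset\ R .
\]
The algebra $\Omega_0$ of $x_1^d$ embeds in that of $W$, compatibly with $p$
and $\partial_1$. By Proposition~\ref{msix} and~(\ref{duality}) in one
variable, there is a class $z\in\HH_6(R')_{3d-2}$ whose image in $\HH_6(R)$
satisfies $\eta\cap z=x_1^{d-2}$.

Since $6(d-2)\geq4d+2$, there is a monomial $\nu$ of weight $4d+2$ in
$x_2,\dots,x_7$ with all exponents at most $d-2$. Then
$\nu z\in\HH_6(R'')_{7d}$, and
\[
\eta\cap\nu z=\nu x_1^{d-2}\neq0 .
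\]
By Lemma~\ref{veronese}, the class $\nu z$ comes from $\bigoplus_kR''_{kd}$,
which is a subring of $R^\Gamma$. So $\eta|_{R^\Gamma}\neq0$, and~\eqref{test}
applies.
\end{proof}

\section{Proof of Theorem C}

We distinguish the two algebras by a property that makes no reference to their
sectors.

\subsection{The fixed loci}
Let $W=x_1^9+\cdots+x_9^9$, $g=(123)(456)$ and
$\Gamma=\mu_9\times\langle g\rangle$. The space $V^g$ has coordinates
$z=(s_1,s_2,x_7,x_8,x_9)$, where $s_1$ and $s_2$ are the common values of the
coordinates in the two triples. We have
\[
W|_{V^g}=3s_1^9+3s_2^9+x_7^9+x_8^9+x_9^9 .
\]
The two other eigenspaces of $g$ have dimension two. Let $y=(y_1,\dots,y_4)$
be eigencoordinates on their sum. The fixed locus $X^g$ consists of a threefold
$Y$ of codimension four and eighteen isolated points.

\begin{Lemma}\label{square}
In the cohomology~\eqref{sector} we have
$\epsilon_g^2=c\,(s_1s_2)^7\epsilon_{g^2}$ with $c\neq0$.
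\end{Lemma}

\begin{proof}
For $h\in\langle g\rangle$, let $L_h$ be the Koszul factorization of
$W(z,y)-W(z,y')$ over $\C[z,y,y']$ attached to the graph $y'=hy$. Then
$K_h\simeq L_h\otimes K'$, where $K'$ is a $g$-invariant Koszul factorization
of $W(z,y')-W(z',y')$ attached to $z=z'$.

Let $h\neq1$. Define the symbol of a map $L_1\to L_h$ by applying it to
$\theta_1\theta_2\theta_3\theta_4$, taking the coefficient of $1$, and setting
$y=y'=0$. The symbol is a quasi-isomorphism $\Hom(L_1,L_h)\to\C[z]$. Indeed,
replace $L_h$ by the structure sheaf of the graph and filter by exterior
degree. The associated graded complex is the Koszul complex of the regular
sequence $(1-h)y$. Let $\lambda_h$ be the class with symbol $1$.

The same recipe, followed by setting $z'=z$, defines a chain map
$\Hom(K_1,K_h)\to\Jac(W|_{V^g})$. It sends $\lambda_h\otimes1$ to $1$, so we
may take $\epsilon_h=\lambda_h\otimes1$. Write
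$\lambda_g^2=q(z)\lambda_{g^2}$. Both $\lambda_g$ and $\lambda_{g^2}$ have
degree $28/9$, so $q$ is homogeneous of weight $14$.

Specialize $z$ to a point with $s_1s_2\neq0$, and complete at $y=y'=0$. The
function $W(z,y)$ of $y$ then has a nondegenerate critical point at the origin.
By Kn\"orrer periodicity, the category containing the $L_h$ is that of
finite-dimensional $\Z/2\Z$-graded vector spaces. Each $L_h$ is simple, since
its endomorphism algebra is the local Jacobi ring $\C$. The morphism
$\lambda_g$ is nonzero, as its symbol is $1$. It is therefore invertible, and
so $q(z)\neq0$.

Thus $q$ vanishes only where $s_1s_2=0$. This forces $q=c\,s_1^is_2^j$ with
$c\neq0$ and $i+j=14$. Exchanging the two triples shows that $i=j=7$.
\end{proof}

\begin{Lemma}\label{generate}
The algebra $R^\Gamma$ is generated in weight nine.
\end{Lemma}

\begin{proof}
The ring $S^\Gamma$ is spanned by the monomials in $y,z$ whose weight is
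divisible by nine and whose $g$-characters add up to zero in $\Z/3\Z$. Among
any five residues modulo three, some three add up to zero. So from a monomial
of weight at least eighteen we can remove three $g$-invariant cubic factors.
Their product is a $\Gamma$-invariant factor of weight nine, and we conclude by
induction.
\end{proof}

\begin{proof}[Proof of Theorem C]
For a graded algebra, let $Q$ be the unital subalgebra generated by the
elements of degree two. Consider the property
\begin{equation}\tag{$*$}
\text{if $a,b$ have degree $4$ and $aQ^{10}=bQ^{10}=0$, then $ab\in Q$.}
\end{equation}

\emph{The Hochschild cohomology does not satisfy $(*)$.} The codimension of
$V^\gamma$ is $0$ for $\gamma=1$, is $4$ for $\gamma=g,g^2$, and is $7$ or $9$
otherwise. So only the first three sectors contribute in even degrees. The
sectors $g$ and $g^2$ lie in degrees $4,6,8,10$. By Lemma~\ref{generate} we
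have $Q=R^\Gamma$.

The invariant classes $a=x_7^4\epsilon_g$ and $b=x_8^4\epsilon_g$ have degree
four. They annihilate $Q^{10}$, because the sector $g$ vanishes in degree
fourteen. By Lemma~\ref{square},
\[
ab=c\,s_1^7s_2^7x_7^4x_8^4\,\epsilon_{g^2}.
\]
This is a nonzero class in the sector $g^2$, so it does not lie in $Q$.

\emph{An isomorphism would force $(*)$.} Suppose that $\HT^*([X/G])$ is
isomorphic to $\HH^*([X/G])$. Its even part is $A'\oplus M_g\oplus M_{g^2}$.
Here $A'=\HT^{\mathrm{even}}(X)^G$ carries the wedge product. The other two
summands come from $Y$ and lie in degrees $4$ to $10$. The isolated points
contribute only in degree seven.

It follows that $Q\subset A'$. Griffiths' residue isomorphism
$H^p(X,\wedge^pT_X)\cong R_{9p}$ is $G$-equivariant, so
$\dim A'=\dim R^\Gamma$. The assumed isomorphism gives $\dim Q=\dim R^\Gamma$,
and hence $Q=A'$. The pairing on $A'$ is nondegenerate by Serre duality.
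Therefore the classes of degree four that annihilate $Q^{10}$ are exactly those
in $M_g^4\oplus M_{g^2}^4$. Each of these two summands is
$H^0(Y,\omega_g)^G$.

The product of a class in $M_g$ and a class in $M_{g^2}$, in either order, lies
in $A'$. We claim that $M_g^4M_g^4=0$. By the construction in~\cite{CH},
recalled in~\cite[\S\S4--5]{HX}, such a product has components in
\[
H^{4-i}(Y,\wedge^iT_Y\otimes\omega_{g^2}),\qquad0\leq i\leq4 .
\]
For the unsimplified product, the $i$-th component factors through the $i$-th
exterior power of the map
\[
N_{Y/X}\longrightarrow T_Y,\qquad v\longmapsto v-gv,
\]
where $T_Y$ is viewed as the coinvariants of $g^2$ in $T_X|_Y$. This map is
zero, because $g$ and $g^2$ generate the same group. So the components with
$i>0$ vanish. The component with $i=0$ vanishes because $\dim Y=3$. The
simplified product factors through $\wedge^4N_{Y/X}\to\wedge^4T_Y=0$, so it
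vanishes as well. Signs do not affect these conclusions.

The same argument gives $M_{g^2}^4M_{g^2}^4=0$. Hence $\HT^*([X/G])$ satisfies
$(*)$, which is a contradiction.
\end{proof}

\end{document}
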